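# Griffiths' Theorem for varieties with isolated singularities, without pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Gennaro, Franco and Marini which extends Griffiths' Theorem to hypersurface sections of a projective variety with isolated singularities. The argument uses neither Lefschetz pencils nor intersection cohomology, and it includes a proof of the required monodromy theorem. It also removes the hypothesis of mild singularities and lowers the bound on the degree from 3 to 2.

## § 0. Introduction

Griffiths [G] found the first homologically trivial cycles that are not algebraically trivial, even up to torsion, by cutting a primitive cycle on a smooth variety $Y$ with a general hypersurface. His argument has two parts. Irreducibility of the monodromy confines the Abel–Jacobi images of algebraically trivial cycles to the part of the Jacobian coming from $Y$. The normal function of the given cycle is then shown to leave that part. Nori [N] later reached a wider range of dimensions, for large degrees, through his connectivity theorem.

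Di Gennaro, Franco and Marini [DFM1] extended both parts to varieties with isolated singularities. The first part depends on the monodromy theorem of [DF], whose proof studies Milnor fibrations at the singular points. For the second they construct suitable pencils and examine each singular member, using the Decomposition Theorem and the Lefschetz theorems for intersection cohomology. Low degrees require an extra hypothesis on the singularities. Their sequel [DFM2] adapts Nori's method to more general singular varieties, but concerns only algebraic equivalence in large degree.

Here both parts are deduced from one elementary fact: if $x\neq y$ and $\ell$ is a linear form vanishing at $y$ but not at $x$, then $\ell^d$ does not vanish at $x$, and is singular at $y$ when $d\ge2$. Consequently two incidence varieties are open subsets of vector bundles, and their lowest weight cohomology is known at once. The first, the fibre square of the universal family minus its diagonal, gives irreducibility. The second, which covers the singular members of the family, gives the non-vanishing of the normal function. Theorems 4 and 6 below contain the theorems with the same numbers in [DFM1]. We use only Deligne's general theorems in Hodge theory and the basic properties of normal functions, all recalled in § 1.

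Several ideas are borrowed. Voisin [V2] studies the fibre square as a bundle over pairs of points, and Katz [K] controls monodromy through moments, that is, through invariants in tensor powers. Covering a discriminant by a vector bundle is a classical device. The comparison of the universal family with a product by mixed Hodge theory follows Nori. Steps 4.2 and 6.3 are Griffiths' arguments, as in [V1] and [DFM1]. For smooth $Y$, results close to Step 6.2 were obtained with pencils in [S], and with perverse sheaves in [BFNP] and [B].

## § 1. Notation and preliminaries

We work over $\mathbb C$, and cohomology has rational coefficients unless otherwise indicated. Let $Y\subseteq\mathbb P^N$ be an integral projective variety with at most isolated singularities, and
$$\dim Y=n+1=2r\ge4 .$$
Let $f:\widetilde Y\to Y$ be a projective resolution which is an isomorphism over the smooth locus. Fix a finite set $S\subset Y$ containing the singular points, and regard $U:=Y\setminus S$ as an open subset of $\widetilde Y$.

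Fix $d\geq 1$. Let $A$ be the *vector space* of restrictions to $Y$ of forms of degree $d$, and let $X_b$ be the zero scheme of $b\in A$. Let $B\subset A$ be the dense Zariski open set where $X_b$ is a smooth divisor contained in $U$. The universal family
$$Y_B:=\{(x,b)\in U\times B:\ b(x)=0\}$$
has projections $p:Y_B\to U$ and $\pi:Y_B\to B$, and $\pi$ is smooth and projective. As in [DFM1], *general* means outside a countable union of (locally closed) analytic subsets of smaller dimension. The choice of $S$ does not affect this notion.

For $X=X_b$, with $b\in B$, we write $J^r(X)$ for the intermediate Jacobian and $\Psi_{AJ}$ for the Abel–Jacobi map. We put
$$J^r(X)_0:=\operatorname{coker}\big(J^r(\widetilde Y)\to J^r(X)\big),$$
and denote by $J^r(X)_{0,\mathrm{alg}}$ the image in $J^r(X)_0$ of the algebraically trivial cycles of codimension $r$.

**Remark 1.** Let $M$ be a smooth quasi-projective variety, possibly disconnected. The weights of $H^k(M)$ are at least $k$, and the *pure part*
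$$H^k_{\rm pur}(M):=W_kH^k(M)$$
is the image of $H^k(\overline M)$ for any smooth projective compactification $\overline M$ ([D1], 3.2.15 and 3.2.17). Pull-backs are morphisms of mixed Hodge structures, and such morphisms are strict for the weight filtration ([D1], 2.3.5). We need two consequences.

*(i) If $M$ is Zariski open in a vector bundle over a Zariski open subset of a smooth projective variety $R$, then $H^*(R)\to H^*_{\rm pur}(M)$ is onto. In particular $H^k_{\rm pur}(B)=0$ for $k>0$.*

Indeed, restriction to a Zariski open subset is surjective on pure parts, and the projection of a vector bundle induces an isomorphism of mixed Hodge structures.

*(ii) Let $g:T\to M$ be a proper morphism of smooth quasi-projective varieties. A pure class on $M$ which vanishes on $M\setminus g(T)$ belongs to $g_*H^*_{\rm pur}(T)$, where $g_*$ is the Gysin map.*

For projective $T$ and $M$ this is [D2], 8.2.7–8.2.8. In general, extend $g$ to smooth projective compactifications, $\bar g:\overline T\to\overline M$. Properness gives $\bar g^{-1}(M)=T$. Lift the class to $\overline M$, apply the projective case to the disjoint union of $\overline T$ and a resolution of $\overline M\setminus M$, and restrict to $M$.

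**Remark 2.** For any smooth projective morphism $M\to B$, the following hold ([D1], 4.1.1 and 4.2.6):

- the Leray spectral sequence degenerates at $E_2$;
- the monodromy action on the cohomology of a fibre is semisimple;
- the invariant classes are the restrictions of the classes in $H^*_{\rm pur}(M)$.

Applying this to $\pi$, write
$$H^q(X)=I^q\oplus V^q,$$
where $I^q$ is the space of invariants and $V^q$ is the sum of the nontrivial irreducible subrepresentations. We use the same letters for the corresponding local systems. Since $Y_B$ is open in a vector bundle over $U$, it is connected, and Remark 1(i) shows that $I^q$ is the image of $H^q(\widetilde Y)$.

There is no nonzero invariant linear form on $V^q$. Hence Poincaré duality pairs $I^{2n-q}$ trivially with $V^q$, and $V^{2n-q}$ perfectly with $V^q$. Thus $V:=V^n$ is the orthogonal complement of $I:=I^n$, the *vanishing cohomology* of [DFM1]. Both $I$ and $V$ are Hodge substructures, with Hodge numbers independent of $b$.

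**Remark 3.** Let $\mathcal Z$ be a cycle of codimension $r$ on $Y_B$ whose components are flat over $B$, and whose fibres $\mathcal Z_b$ are integrally homologous to zero. Then $\nu(b):=\Psi_{AJ}(\mathcal Z_b)$ is a holomorphic section of the family of Jacobians ([V1], Theorem 7.9).

A holomorphic section of a family of complex tori has a class in the first cohomology group of the local system of lattices, given by the connecting homomorphism. On the other hand, $cl(\mathcal Z)$ lies in the term $L^1$ of the Leray filtration of $H^{2r}(Y_B)$. The rational class of $\nu$ is, up to sign, the image of $cl(\mathcal Z)$ in
$$L^1/L^2=H^1(B,R^n\pi_*\mathbb Q)$$
([V1], Lemma 8.20).

## § 2. The two theorems

**Theorem 4.** *Let $d\ge1$.*

**a)** *One has $V^q=0$ for $q\ne n$, and the monodromy representation $V$ is zero or irreducible.*

**b)** *If $V$ is not contained in $H^{r,r-1}(X)\oplus H^{r-1,r}(X)$, then $J^r(X)_{0,\mathrm{alg}}=0$ for a general $X$.*

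*Proof of Theorem 4.*

*Step 4.1.* Every degree preserving endomorphism of $H^*(X)$ which commutes with monodromy acts as a scalar on $H^*(X)/I^*$. Statement a) follows.

*Proof of Step 4.1.* By the Künneth formula and Poincaré duality, such an endomorphism $e$ is an invariant class in $H^{2n}(X\times X)$. By Remark 2 it is the restriction of a pure class $\varepsilon$ on $Y_B\times_BY_B$.

Let $\Delta\cong Y_B$ be the relative diagonal. Two distinct points impose independent conditions on $A$, so the complement of $\Delta$ is open in a vector bundle over $\{(x,y)\in U\times U:x\ne y\}$. By Remark 1(i), $\varepsilon$ agrees outside $\Delta$ with the pull-back of some $\eta\in H^{2n}(\widetilde Y\times\widetilde Y)$. Since $\Delta$ is smooth and connected of codimension $n$, the Gysin sequence gives
$$\varepsilon=\eta+\lambda\, cl(\Delta),\qquad\lambda\in\mathbb Q .$$
On $X\times X$, the class $cl(\Delta)$ acts as the identity. The class $\eta$ restricts to an element of $I^*\otimes I^*$, so it acts with image in $I^*$. Therefore $e$ acts as $\lambda$ on the quotient.

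Now let $V'\subseteq V^q$ be a nonzero subrepresentation. By semisimplicity there is an equivariant, degree preserving projector of $H^*(X)$ onto $V'$. It acts as a scalar on $H^*(X)/I^*\cong\bigoplus_sV^s$, which forces $V'=\bigoplus_sV^s$. So this sum is irreducible and lies in the single degree $q$. As $V^{2n-q}$ is dual to $V^q$, we have $q=n$. $\square$

*Step 4.2.* Statement b) holds.

*Proof of Step 4.2.* A rational class of degree $n$ lies in $H^{r,r-1}\oplus H^{r-1,r}$ exactly when it lies in $F^{r-1}$. Trivialize $V$ on the universal cover of $B$. For $0\ne v\in V$, the locus where $v\in F^{r-1}$ is closed and analytic, because the Hodge filtration varies holomorphically. It is not the whole cover. Otherwise all monodromy translates of $v$ would lie in $F^{r-1}$, and by a) they span $V$, contrary to the hypothesis.

As $V$ is countable, a general $X$ satisfies $V\cap F^{r-1}=0$. Since $I\oplus V$ is a decomposition of Hodge structures, we get
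$$H^n(X)\cap F^{r-1}\subseteq I .$$

Algebraically trivial cycles are sums of cycles $\Gamma_*\delta$, where $\delta$ is a divisor of degree zero on a smooth connected projective curve $C$ and $\Gamma$ is a correspondence. The point $\Psi_{AJ}(\Gamma_*\delta)$ lies in the subtorus defined by $\Gamma_*H^1(C)$. This subspace is contained in $H^n(X)\cap F^{r-1}$, hence in $I$. The subtorus defined by $I$ is the image of $J^r(\widetilde Y)$, so $J^r(X)_{0,\mathrm{alg}}=0$. $\square$

**Remark 5.** The hypothesis of Theorem 4 b) holds for $d\gg0$, as observed in [DFM1]. Indeed, the adjunction sequence of $X\subset\widetilde Y$ gives
$$h^{n,0}(X)\ \ge\ h^0\big(Y,(f_*\omega_{\widetilde Y})(d)\big)-h^0(\widetilde Y,\omega_{\widetilde Y}).$$
The right side tends to infinity, since $f_*\omega_{\widetilde Y}$ has support $Y$. But $h^{n,0}(I)\le h^{n,0}(\widetilde Y)$. So $h^{n,0}(V)>0$ for $d\gg0$, and $n>r$.

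**Theorem 6.** *Let $d\ge2$. Let $Z$ be a cycle of codimension $r$ on $Y$ such that $cl(Z)\ne0$ in $H_{2r}(Y;\mathbb C)$, and $cl([Z]|_{X'})=0$ in $H_{2r-2}(X';\mathbb C)$ for some smooth section $X'$ of degree $d$. Then, for a general section $X$ of degree $d$:*

**a)** *$\Psi_{AJ}([Z]|_X)$ has infinite order in $J^r(X)_0$;*

**b)** *if $V$ is not contained in $H^{r,r-1}(X)\oplus H^{r-1,r}(X)$, and in particular if $d\gg0$, no nonzero multiple of $[Z]|_X$ is algebraically trivial.*

If the integral class of $[Z]|_X$ is a nonzero torsion class, a) refers to any positive multiple on which $\Psi_{AJ}$ is defined. The theorem contains all four assertions a), b), a′), b′) of [DFM1], Theorem 6. The bound $d\ge2$ is sharp: for the difference of two planes from opposite rulings of a smooth quadric fourfold, a) fails with $d=1$, because then $J^2(X)=0$.

*Proof of Theorem 6.* Choose $S$ so that it also contains a point of each component of $Z$.

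*Step 6.1.* The pull-back $p^*:H^{2r}_{\rm pur}(U)\to H^{2r}(Y_B)$ is injective.

*Proof of Step 6.1.* For $y\in U$, let $A_y\subset A$ be the subspace of those $b$ whose value and differential vanish at $y$. It has codimension $2r+1$. Put
$$E:=\{(x,b)\in U\times A:\ b(x)=0,\ b\notin A_x\},$$
and keep the names $p$ and $\pi$ for the two projections. Then $\pi:E\to A$ is smooth, and $\pi^{-1}(B)=Y_B$. Moreover $E$ is obtained from a vector bundle over $U$ by removing a subbundle of complex codimension $2r$. By the Gysin sequence, $H^{2r}(U)\to H^{2r}(E)$ is injective. It is therefore enough to prove that no nonzero pure class on $E$ vanishes on $Y_B$.

We first cover $A\setminus B$ by a vector bundle. Take the closure of the graph of $y\mapsto A_y$ in the product of $Y$ with a Grassmannian of $A$. Let $R$ be the disjoint union of a projective resolution of this closure and of the finite set $S$, with its natural map $u:R\to Y$. Each $\rho\in R$ determines a subspace $A_\rho\subset A$; for $\rho$ in the copy of $S$ we take the hyperplane of sections vanishing at $\rho$. If $u(\rho)\in U$, then $A_\rho=A_{u(\rho)}$. For every $\rho$:

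$(\star)$ all elements of $A_\rho$ vanish at $u(\rho)$, and $\ell^d\in A_\rho$ for every linear form $\ell$ vanishing at $u(\rho)$.

This is clear on the copy of $S$. It holds over $U$ because $d\ge2$, and on the rest of $R$ by continuity.

Let $D:=\{(\rho,b):b\in A_\rho\}$, a vector bundle over $R$. The projection $h:D\to A$ is proper, with image $A\setminus B$. Every component of $D$ has dimension $\dim A-1$, so $h_*$ raises degrees by 2. Since $A$ is contractible, $h_*=0$.

Now form the fibre product
$$
\begin{array}{ccc}
T & \xrightarrow{\ \ \pi'\ \ } & D\\
{\scriptstyle g}\big\downarrow & & \big\downarrow{\scriptstyle h}\\
E & \xrightarrow{\ \ \pi\ \ } & A .
\end{array}
$$
The map $g$ is proper, with image $E\setminus Y_B$. Since $\pi$ is smooth, $T$ is smooth and $g_*\pi'^*=\pi^*h_*=0$.

A point of $T$ is a triple $(x,\rho,b)$ with $b\in A_\rho$, $b(x)=0$ and $b\notin A_x$. In particular $x\ne u(\rho)$. For any pair with $x\ne u(\rho)$, property $(\star)$ shows that the equation $b(x)=0$ defines a hyperplane in $A_\rho$. Hence $T$ is open in a vector bundle over the open set
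$$\{(x,\rho)\in U\times R:\ x\ne u(\rho)\}\ \subset\ \widetilde Y\times R .$$
By Remark 1(i) and the Künneth formula, $H^*_{\rm pur}(T)$ is spanned by classes $g^*\alpha\cup\pi'^*\beta$, where $\alpha\in H^*(E)$ comes from $\widetilde Y$ and $\beta\in H^*(D)$ comes from $R$. The projection formula gives
$$g_*(g^*\alpha\cup\pi'^*\beta)=\alpha\cup g_*\pi'^*\beta=0 .$$
Thus $g_*H^*_{\rm pur}(T)=0$, and Remark 1(ii) concludes the proof. $\square$

*Step 6.2.* Let $0\ne z\in H^{2r}_{\rm pur}(U)$ restrict to zero on the sections $X_b$, so that $p^*z\in L^1$. Then the image of $p^*z$ in
$$L^1/L^2=H^1(B,I)\oplus H^1(B,V)$$
has nonzero component in $H^1(B,V)$.

*Proof of Step 6.2.* Let $i:Y_B\to\widetilde Y\times B$ be the inclusion, and put
$$K:=\bigoplus_{s\ge1}H^{2r-s}(\widetilde Y)\otimes H^s(B)\ \subseteq\ H^{2r}(\widetilde Y\times B).$$
The map $i^*$ respects the Leray filtrations. It sends the summand of index $s$ into $L^s$, and onto the first summand of
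$$L^s/L^{s+1}=H^s(B,I^{2r-s})\oplus H^s(B,V^{2r-s}).$$
For $s\ge2$ the second summand vanishes, by Theorem 4 a). So, if the component of $p^*z$ in $H^1(B,V)$ were zero, successive subtractions would give $p^*z\in i^*K$.

Now $K$ is a mixed Hodge substructure with $W_{2r}K=0$, because $H^s_{\rm pur}(B)=0$ for $s\ge1$. By strictness, $i^*K$ contains no nonzero pure class. But $p^*z$ is pure, and it is nonzero by Step 6.1. This is a contradiction. $\square$

*Step 6.3.* Statements a) and b) hold.

*Proof of Step 6.3.* Let $z\in H^{2r}(U)$ be the class of $Z|_U$. Since $S$ is finite,
$$H_{2r}(Y)\cong H^{BM}_{2r}(U)\cong H^{2r}(U),$$
so $z\ne0$. The class $z$ is pure, being the restriction of the class of the strict transform of $Z$ in $\widetilde Y$. The restrictions of this last class to the smooth sections of degree $d$ form a flat section over a connected base. They vanish on $X'$, hence on every $X_b$. After replacing $Z$ by a positive multiple, we may assume that they vanish integrally.

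By the choice of $S$, no $X_b$ with $b\in B$ contains a component $Z_j$ of $Z$. So $p^{-1}(Z_j\cap U)$ is a relative Cartier divisor in $Z_j\times B$, and is flat over $B$. Remark 3 therefore applies to $\mathcal Z:=p^*(Z|_U)$, whose class is $p^*z$ and whose fibres represent $[Z]|_{X_b}$.

Let $\nu_0$ be the image of its normal function in the family of tori $J^r(X_b)_0$. The local system of lattices of this family, tensored with $\mathbb Q$, is $R^n\pi_*\mathbb Q/I\cong V$. By Remark 3 and the naturality of the connecting homomorphism, the class of $\nu_0$ in $H^1(B,V)$ is, up to sign, the component considered in Step 6.2. It is therefore nonzero.

It follows that for each $k\ge1$ the holomorphic section $k\nu_0$ is not identically zero. Its zero locus is a proper closed analytic subset of $B$. Outside the union of these loci $\nu_0(b)$ has infinite order, which proves a).

Finally, under the hypothesis of b), a general $X=X_b$ satisfies both a) and the conclusion of Theorem 4 b). If $k[Z]|_X$ were algebraically trivial for some $k\ne0$, then $k\nu_0(b)$ would lie in $J^r(X)_{0,\mathrm{alg}}=0$, contradicting a). Remark 5 gives the case $d\gg0$. $\square$
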